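\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\M{\mathbb M}
\def\op{\mathsf{op}}
\def\cop{\mathsf{cop}}
\def\tw{\mathsf{tw}}
\def\ev{\mathsf{ev}}
\def\coev{\mathsf{coev}}
\def\YD{\mathsf{YD}(A)}
\def\Mod{\mathsf M_{(A)}}
\def\Com{\mathsf M^{(A)}}
\def\CMod{(\mathsf M_{(A)})^{U_{(A)}}}
\def\CCom{{}^{U^{(A)}}(\mathsf M^{(A)})}
\def\piR{\sqcap^R}
\def\piL{\sqcap^L}
\def\bpiR{\overline\sqcap^R}
\def\bpiL{\overline\sqcap^L}
\def\wle{\mathbin{\triangleright}}
\def\wri{\mathbin{\triangleleft}}
\def\ble{\mathbin{\blacktriangleright}}
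\def\bri{\mathbin{\blacktriangleleft}}

\begin{document}

\title[Centers over weak multiplier Hopf algebras]{The centers of the module and
comodule categories of a weak multiplier Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yetter-Drinfeld modules over a {\em regular weak multiplier bialgebra with full
comultiplication} are known to embed into the weak center of the category of
modules, and into that of the category of comodules. We prove that both
embeddings are {\em isomorphisms} whenever the bialgebra or its opposite has an
antipode. No integrals, commutativity or finiteness are assumed. Without an
antipode we determine the ranges of the embeddings, and we show by examples that
either one can fail to be an equivalence. Over a regular weak multiplier Hopf
algebra, a Yetter-Drinfeld module is shown to have a dual if and only if every
element of the base algebra acts on it by an operator of finite rank.
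\end{abstract}
\maketitle

\section*{Introduction}

The category of {\em Yetter-Drinfeld modules} over a bialgebra is the weak
monoidal center of its category of modules, and also of its category of
comodules. Behind this lies Majid's observation \cite{Majid} that each of these
two categories is the {\em commutant} of the forgetful functor on the other. The
description by centers extends to unital weak bialgebras and weak Hopf algebras
\cite{Nenciu,CWY}. The proofs use the unit element: for example, one reads off a
coaction by evaluating a half-braiding on the unit of the regular module.

{\em Multiplier Hopf algebras} \cite{VD}, {\em weak multiplier Hopf algebras}
\cite{VDW1} and {\em weak multiplier bialgebras} \cite{BGL} need not have a
unit. A half-braiding on modules then gives only a `one-sided' coaction, while
comodules are required to be two-sided. Dually, a half-braiding on comodules
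gives an action which is not evidently surjective or non-degenerate. For a
regular (non-weak) multiplier Hopf algebra $A$, Yang and Zhou
\cite[Theorem 3.3]{YZ} identified Yetter-Drinfeld modules with the center of the
module category under the hypothesis that, for every vector space $V$, all
one-sided multipliers of the $A$-bimodule $V\ox A$ are two-sided. This covers
the unital and the commutative case.

For a regular weak multiplier bialgebra $A$ with full comultiplication, B\"ohm
\cite{Bo:YD} constructed four fully faithful functors. The functors $I^{(A)}$
and $I_{(A)}$ embed comodules and modules into the respective commutants. The
functors $J^{(A)}$ and $J_{(A)}$ embed the category $\YD$ of Yetter-Drinfeld
modules into the two weak centers. It is suggested there that $I^{(A)}$ and
$I_{(A)}$ are not equivalences, but the question is left undecided. The same
paper provides duals for the finite dimensional objects of $\YD$, when $A$ is a
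regular weak multiplier Hopf algebra.

Our main result, Theorem \ref{thm:main}, is that {\em all four functors are
isomorphisms as soon as $A$ or $A^\op$ has an antipode}, bijective or not. In
particular, over every regular weak multiplier Hopf algebra, $\YD$ is the center
of both the module category and the comodule category. In the non-weak case this
removes the hypothesis of \cite{YZ}. An essential step is Lemma
\ref{lem:partition}, which writes each element of the base algebra as a finite
sum of slices of the comultiplication, and which takes the place of an integral.

After the preliminaries of Section \ref{sec:prelims}, we determine in Section
\ref{sec:range} the ranges of the four functors, without assuming an antipode.
Section \ref{sec:antipode} collects the consequences of an antipode which lead
to the main theorem in Section \ref{sec:center}. In Section \ref{sec:dual} we
find all objects of $\YD$ which have a dual over a regular weak multiplier Hopf
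algebra; they need not be finite dimensional. (For comodules over non-weak
multiplier Hopf monoids, dualizability was characterized in \cite{BL}.) Finally,
Section \ref{sec:examples} shows that the assumption of an antipode cannot be
dropped from the main theorem for any of the four functors, even for non-weak
multiplier bialgebras with local units.

\section{Preliminaries}\label{sec:prelims}

Here we state the results of \cite{BGL,Bo:comod,Bo:YD,VDW1} on which the proofs
rely. Most of them are collected in \cite[Sections 1 and 2]{Bo:YD}, whose
notation we keep. Statement numbers refer to the arXiv versions.

\subsection{Notation}
We work over a field $k$. The identity map of a vector space $P$ is written $P$,
its linear dual is $P^*$, and $\tw$ is the flip map. A superscript $13$ makes a
map act on the first and third tensor factors. An algebra has {\em local units}
if for each finite subset there are elements $u,u'$ such that $ua=a=au'$ for all
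$a$ in that subset. If $A$ is a non-degenerate algebra, then $P\ox A$ is a
non-degenerate left and right $A$-module. We use this to cancel arbitrary
factors from $A$.

\subsection{Weak multiplier bialgebra}
{\em Throughout the paper, $A$ is a regular weak multiplier bialgebra with left
and right full comultiplication} \cite[Definitions 2.1 and 2.3]{BGL}. So $A$ is
an idempotent non-degenerate algebra, with multiplication $\mu$ and multiplier
algebra $\M(A)$. It comes with a multiplicative map $\Delta:A\to\M(A\ox A)$, an
idempotent $E\in\M(A\ox A)$ and a counit $\epsilon:A\to k$. The maps
\begin{align*}
T_1(a\ox b)&=\Delta(a)(1\ox b),& T_2(a\ox b)&=(a\ox 1)\Delta(b),\\
T_3(a\ox b)&=(1\ox b)\Delta(a),& T_4(a\ox b)&=\Delta(b)(a\ox 1)
\end{align*}
take values in $A\ox A$. Among the axioms are
\begin{gather}
(T_2\ox A)(A\ox T_1)=(A\ox T_1)(T_2\ox A),\qquad
(\epsilon\ox A)T_1=\mu=(A\ox\epsilon)T_2,\label{eq:axioms}\\
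\Delta(A)(A\ox A)=E(A\ox A),\qquad (A\ox A)\Delta(A)=(A\ox A)E,\label{eq:E}
\end{gather}
where products of subspaces mean linear spans. There are maps $A\to\M(A)$,
\begin{align*}
\piR(a)&=(\M(A)\ox\epsilon)[(1\ox a)E],&
\bpiR(a)&=(\M(A)\ox\epsilon)[E(1\ox a)],\\
\piL(a)&=(\epsilon\ox\M(A))[E(a\ox 1)],&
\bpiL(a)&=(\epsilon\ox\M(A))[(a\ox 1)E].
\end{align*}
By fullness, the first two have a common range $R$, the {\em base algebra}, and
the last two have a common range $L$. Both are subalgebras with local units, and
$A=RA=AR=LA=AL$. There are anti-isomorphisms $\tau,\overline\tau:R\to L$ with
$\tau\piR=\bpiL$ and $\overline\tau\,\bpiR=\piL$. By
\cite[Sections 2 and 3]{BGL}, for $a,b\in A$, $r\in R$ and $l\in L$ we have
$E(1\ox a)\in R\ox A$ and
\begin{align}
(A\ox\epsilon)T_1(a\ox b)&=a\bpiR(b),&
(\piR\ox A)T_3(a\ox b)&=(1\ox ba)E,\label{eq:slices}\\
\piR(ar)&=\piR(a)r,& \bpiR(ra)&=r\bpiR(a),\label{eq:Rlinear}\\
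\bpiL(\bpiL(a)b)&=\bpiL(ab),& \Delta(la)&=(l\ox 1)\Delta(a).\label{eq:L}
\end{align}
The opposite algebra $A^\op$ satisfies our assumptions too. Passing to it
interchanges $T_1$ with $T_3$, $T_2$ with $T_4$, and each of $\piR,\piL,\tau$
with its barred version.

The algebra $R$ is also a coalgebra \cite[Section 4]{BGL}. Its counit
$\varepsilon$ obeys $\varepsilon\piR=\epsilon$, and its comultiplication
$r\mapsto r_1\ox r_2$ is an $R$-bimodule section of the multiplication. Thus
$r_1\varepsilon(r_2s)=rs=\varepsilon(rs_1)s_2$. Consequently the form
$\varepsilon(rs)$ is non-degenerate, and each $rR$ is finite dimensional.
Multiplying the second identity in \eqref{eq:slices} on the right by an element
of $1\ox A$ and cancelling $b$ gives the first of the formulae
\begin{equation}\label{eq:counit}
\begin{gathered}
(\piR\ox A)T_1(a\ox b)=(1\ox a)E(1\ox b),\\
(\varepsilon\ox A)[E(1\ox b)]=b,\qquad \varepsilon\,\bpiR=\epsilon .
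\end{gathered}
\end{equation}
The other two follow by applying $\varepsilon\ox A$, cancelling $a$, and then
applying $\epsilon$.

All $R$-modules below are {\em firm}; here this means that each element is fixed
by some element of $R$. The canonical map $\pi_{V,W}:V\ox W\to V\ox_RW$ has the
section
$$
\iota_{V,W}(vr\ox_Rw)=vr_1\ox r_2w,
$$
which is natural in the right module $V$ and in the left module $W$. If $V,W,Z$
are bimodules, then the formula for $\iota$ shows that
\begin{equation}\label{eq:Frob}
(\pi_{V,W}\ox Z)(V\ox\iota_{W,Z})=\iota_{V\ox_RW,Z}\,\pi_{V,W\ox_RZ},
\end{equation}
and the mirror image of this identity holds as well.

\subsection{Antipode}
An {\em antipode} \cite[Section 6]{BGL} is a linear map $S:A\to\M(A)$ with,
among others, the following properties. It obeys
\begin{equation}\label{eq:S}
\mu(S\ox A)T_1=\mu(\piR\ox A),\qquad \mu(A\ox S)T_2=\mu(A\ox\piL).
\end{equation}
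It is anti-multiplicative and $S(A)A=A=AS(A)$. Its extension to $\M(A)$
restricts to $\overline\tau$ on $R$ and to $\tau^{-1}$ on $L$. It is
anti-comultiplicative \cite[Corollary 6.16]{BGL}; that is, for the appropriate
extensions to multipliers,
\begin{equation}\label{eq:anticomult}
\Delta(S(a))(1\ox S(b))=(S\ox S)\,\tw\,T_2(b\ox a).
\end{equation}
An antipode of $A^\op$ is denoted by $S'$. Its extension restricts to $\tau$ on
$R$, and \eqref{eq:S} becomes
\begin{equation}\label{eq:S'}
\begin{aligned}
\mu^\op(S'\ox A)T_3(c\ox a)&=a\bpiR(c),\\
\mu^\op(A\ox S')T_4(a\ox c)&=\bpiL(c)a.
\end{aligned}
\end{equation}
Both $S$ and $S'$ exist precisely when $A$ is a {\em regular weak multiplier
Hopf algebra} in the sense of \cite{VDW1}. Then $S$ is a bijection $A\to A$ and
$S'=S^{-1}$. In this case, flipping the comultiplication gives a regular weak
multiplier Hopf algebra $A^\cop$, in which $R$ and $L$ exchange their roles.

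\subsection{Modules and comodules}
Let $\Mod$ be the category of right $A$-modules which are idempotent
($V\cdot A=V$) and non-degenerate. The action on such a module extends to
$\M(A)$, and $V$ is a firm $R$-bimodule by $v\wri r=v\cdot r$ and
$r\wle v=v\cdot\tau(r)$. By \cite[Section 5]{BGL}, $\Mod$ is monoidal and the
forgetful functor $U_{(A)}$ to firm $R$-bimodules is strict monoidal. The map
$\iota_{V,W}\pi_{V,W}$ is the action of $E$. Both $\pi_{V,W}$ and $\iota_{V,W}$
are $A$-linear for the action on $V\ox W$ through $\Delta$. The monoidal unit
$R$ has the action $r\cdot a=\piR(ra)$, and $\piR:A\to R$ is $A$-linear.

A right {\em comodule} \cite{Bo:comod} is a vector space $M$ with linear maps
$\lambda,\varrho:M\ox A\to M\ox A$ such that, for all $m\in M$ and $a,b\in A$,
\begin{align}
(1\ox a)\lambda(m\ox b)&=\varrho(m\ox a)(1\ox b),\label{eq:compat}\\
(\varrho\ox A)\varrho^{13}(M\ox T_3)&=(M\ox T_3)(\varrho\ox A),
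\label{eq:coass}\\
(\varrho\ox A)\varrho^{13}(m\ox(a\ox b)E)&=
(\varrho\ox A)\varrho^{13}(m\ox a\ox b).\label{eq:norm}
\end{align}
Then $\varrho$ is left and $\lambda$ is right $A$-linear, and
$(M,\varrho,\lambda)$ is a comodule over $A^\op$. Morphisms are the linear maps
commuting with $\varrho$, equivalently with $\lambda$. A comodule is {\em full}
if it is spanned by the elements $(M\ox\omega)\varrho(m\ox a)$ with
$\omega\in A^*$, equivalently by the analogous elements for $\lambda$. A full
comodule is a firm $R$-bimodule by
\begin{equation}\label{eq:bactions}
m\bri\bpiR(a)=(M\ox\epsilon)\lambda(m\ox a),\qquad
\piR(a)\ble m=(M\ox\epsilon)\varrho(m\ox a).
\end{equation}
By \cite[Section 5]{Bo:comod}, full comodules form a monoidal category $\Com$
with a strict monoidal forgetful functor $U^{(A)}$ to firm $R$-bimodules, where
\begin{equation}\label{eq:tensor}
\varrho_{M\ox_RN}(\pi_{M,N}\ox A)=(\pi_{M,N}\ox A)(M\ox\varrho_N)\varrho_M^{13}.
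\end{equation}
The monoidal unit $R$ has $\lambda(r\ox a)=E(1\ox ra)$. The triple $(A,T_1,T_3)$
is a full comodule, and $a\bri r=ar$ on it by \eqref{eq:slices}.

\subsection{Commutants and Yetter-Drinfeld modules}\label{sec:comm}
An object of the {\em right commutant} $\CMod$ is a firm $R$-bimodule $P$ with
bimodule maps $\sigma_V:V\ox_RP\to P\ox_RV$, natural in $V\in\Mod$, such that
$\sigma_R$ is the canonical isomorphism and
$\sigma_{V\ox_RW}=(\sigma_V\ox_RW)(V\ox_R\sigma_W)$. An object of the {\em left
commutant} $\CCom$ is a firm $R$-bimodule $Q$ with bimodule maps
$\vartheta_M:Q\ox_RM\to M\ox_RQ$, for $M\in\Com$, subject to the mirror
conditions. We call $\sigma$ and $\vartheta$ {\em half-braidings}, whether or
not they are invertible. Requiring $P$ and $\sigma_V$ to lie in $\Mod$ gives the
{\em right weak center} of $\Mod$. Requiring $Q$ and $\vartheta_M$ to lie in
$\Com$ gives the {\em left weak center} of $\Com$. The {\em center} consists of
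those objects of a weak center whose half-braiding is invertible.

For $V\in\Mod$ and $M\in\Com$, \cite[Lemma 2.3]{Bo:YD} provides an $R$-bimodule
map
$$
\varphi_{V,M}:V\ox M\to M\ox V,\qquad
v\cdot a\ox m\mapsto(M\ox v\cdot(-))\varrho(m\ox a),
$$
of the form $\iota_{M,V}\widehat\varphi_{V,M}\pi_{V,M}$ for a unique
$\widehat\varphi_{V,M}:V\ox_RM\to M\ox_RV$. It obeys
\begin{equation}\label{eq:recover}
\varphi_{A,M}(a\ox m)=\varrho(m\ox a),\qquad
(\epsilon\ox V)\varphi_{V,A}(v\ox a)=v\cdot a .
\end{equation}
Over a regular weak multiplier Hopf algebra, all $\widehat\varphi_{V,M}$ are
invertible \cite[Remark 2.7]{Bo:YD}.

A {\em Yetter-Drinfeld module} is a vector space $X$ which is an object of both
$\Mod$ and $\Com$, with the same $R$-bimodule structure, such that all
$\widehat\varphi_{V,X}$ are module maps. The last condition holds if and only if
all $\widehat\varphi_{X,M}$ are comodule maps
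\cite[Lemma 3.1 and Theorem 3.2]{Bo:YD}. With the maps that are both linear and
colinear, these objects form a monoidal category $\YD$. By
\cite[Theorems 2.10, 2.13, 3.5 and 4.3]{Bo:YD}, there are strict monoidal fully
faithful functors
\begin{align*}
I^{(A)}&:\Com\to\CMod,& M&\mapsto(M,\widehat\varphi_{-,M}),\\
I_{(A)}&:\Mod\to\CCom,& V&\mapsto(V,\widehat\varphi_{V,-}),
\end{align*}
and the same formulae define strict monoidal fully faithful functors $J^{(A)}$
from $\YD$ to the right weak center of $\Mod$, and $J_{(A)}$ from $\YD$ to the
left weak center of $\Com$. All four act as the identity on morphisms. They are
injective on objects by \eqref{eq:recover}.

\section{The ranges of the embeddings}\label{sec:range}

No antipode is assumed in this section. We extract from a half-braiding the only
possible coaction, respectively action, and we isolate the one property which it
may lack. For non-weak multiplier Hopf algebras, the first of these
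constructions occurs in \cite[Proposition 3.2]{YZ}.

For an object $(P,\sigma)$ of $\CMod$ put
$$
\phi_V:=\iota_{P,V}\sigma_V\pi_{V,P}:V\ox P\to P\ox V,\qquad
\varrho(p\ox a):=\phi_A(a\ox p).
$$
The maps $\phi_V$ are $R$-bilinear, $R$-balanced and natural in $V$. By
\eqref{eq:Frob} and the naturality of $\pi$ and $\iota$,
\begin{equation}\label{eq:phimult}
(\phi_V\ox W)(V\ox\phi_W)=(P\ox\iota_{V,W})\phi_{V\ox_RW}(\pi_{V,W}\ox P).
\end{equation}

\begin{lemma}\label{lem:rho}
For any object $(P,\sigma)$ of $\CMod$, and any $p\in P$, $a\in A$, $r\in R$ and
$v\in V\in\Mod$, the following hold.
\begin{itemize}
\item[(1)] $\phi_V(v\cdot a\ox p)=(P\ox v\cdot(-))\varrho(p\ox a)$. In
particular, $\varrho$ is left $A$-linear.
\item[(2)] $\varrho(rp\ox a)=\varrho(p\ox ar)$ and
$\varrho(pr\ox a)=\varrho(p\ox a)(1\ox r)$.
\item[(3)] $(P\ox\epsilon)\varrho(p\ox a)=\piR(a)p$.
\item[(4)] $\varrho$ satisfies \eqref{eq:coass} and \eqref{eq:norm}.
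\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is naturality with respect to $v\cdot(-):A\to V$. Part (2) says that
$\phi_A$ is balanced and right $R$-linear.

(3) Since $\phi_R(r\ox ps)=rps_1\ox s_2$, we have
$(P\ox\varepsilon)\phi_R(r\ox p)=rp$. Now use $\epsilon=\varepsilon\piR$ and
naturality with respect to $\piR:A\to R$.

(4) By \eqref{eq:phimult}, for $z\in A\ox A$,
$$
(\varrho\ox A)\varrho^{13}(p\ox z)=
(P\ox\iota_{A,A})\phi_{A\ox_RA}(\pi_{A,A}(z)\ox p).
$$
This gives \eqref{eq:norm}, because $\pi_{A,A}(zE)=\pi_{A,A}(z)$. For $b\in A$,
the map $t:=\pi_{A,A}T_3(-\ox b)$ is a morphism $A\to A\ox_RA$ in $\Mod$, and
$\iota_{A,A}t=T_3(-\ox b)$. So for $z=T_3(a\ox b)$, naturality with respect to
$t$ turns the right hand side into $(P\ox T_3)(\varrho(p\ox a)\ox b)$. This is
\eqref{eq:coass}.
\end{proof}

\begin{proposition}\label{prop:range_mod}
An object $(P,\sigma)$ of $\CMod$ is in the range of $I^{(A)}$ if and only if
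for all $p\in P$ and $b\in A$ there is $z\in P\ox A$ such that
\begin{equation}\label{eq:twosided}
\varrho(p\ox a)(1\ox b)=(1\ox a)z\qquad\text{for all }a\in A.
\end{equation}
\end{proposition}

\begin{proof}
The condition is necessary by \eqref{eq:recover} and \eqref{eq:compat}. If it
holds, then $z$ is unique, so $\lambda(p\ox b):=z$ defines a linear map. By
Lemma \ref{lem:rho}~(4) and (3), $(P,\lambda,\varrho)$ is a full comodule and
its action $\ble$ is the given left $R$-action. By Lemma \ref{lem:rho}~(1),
$\varphi_{V,P}=\phi_V$. Since $\varphi_{A,P}$ is right $R$-linear for $\bri$,
Lemma \ref{lem:rho}~(2) gives $\varrho((pr-p\bri r)\ox a)=0$ for all $a$. Then
$pr=p\bri r$ by Lemma \ref{lem:rho}~(3). So the two bimodule structures agree,
and $\widehat\varphi_{V,P}=\sigma_V$.
\end{proof}

For an object $(Q,\vartheta)$ of $\CCom$ put
$$
\psi_M:=\iota_{M,Q}\vartheta_M\pi_{Q,M}:Q\ox M\to M\ox Q,\qquad
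q\cdot a:=(\epsilon\ox Q)\psi_A(q\ox a).
$$
The maps $\psi_M$ are $R$-bilinear and natural in $M$. The mirror image of
\eqref{eq:phimult} implies
\begin{equation}\label{eq:psimult}
\psi_{M\ox_RN}(Q\ox\pi_{M,N})=(\pi_{M,N}\ox Q)(M\ox\psi_N)(\psi_M\ox N).
\end{equation}
For $a\in A$ and $r\in R$, \eqref{eq:Rlinear} shows that
$\piR(ar_1)\ox r_2$ is the comultiplication of $\piR(ar)$. Hence
$\epsilon(ar_1)r_2=\piR(ar)=\piR(ar_1)r_2$. As $\psi_A$ takes values in the
range of $\iota_{A,Q}$, it follows that
\begin{equation}\label{eq:action}
q\cdot a=\sum\piR(a')q',\qquad\text{where }\sum a'\ox q'=\psi_A(q\ox a).
\end{equation}

\begin{lemma}\label{lem:psi}
For any object $(Q,\vartheta)$ of $\CCom$, and any $q\in Q$, $a,b\in A$ and
$m\in M\in\Com$, the following hold.
\begin{itemize}
\item[(1)] $\psi_A(q\ox a)\in A\ox(q\cdot A)$.
\item[(2)] $\psi_M(q\cdot a\ox m)=(M\ox q\cdot(-))\varrho(m\ox a)$.
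\item[(3)] $(q\cdot a)\cdot b=q\cdot(ab)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\omega\in A^*$. By \eqref{eq:axioms}, $f:=(\omega\ox A)T_2(b\ox-)$ is
an endomorphism of the comodule $A$, and $\epsilon f=\omega(b\,-)$. By
naturality,
$$
(\omega\ox Q)[(b\ox1)\psi_A(q\ox a)]=(\epsilon f\ox Q)\psi_A(q\ox a)
=q\cdot f(a).
$$
So $(b\ox1)\psi_A(q\ox a)$ vanishes in $A\ox(Q/q\cdot A)$, and we may cancel
$b$.

(2) Let $\omega\in M^*$. Since $\varphi_{A,M}$ is balanced, there is a linear
map
$$
h:A\ox_RM\to A,\qquad a\ox_Rm\mapsto(\omega\ox A)\varrho(m\ox a).
$$
It is a comodule map, because \eqref{eq:tensor} and \eqref{eq:coass} give
\begin{align*}
(h\ox A)\varrho_{A\ox_RM}((a\ox_Rm)\ox b)
&=(\omega\ox A\ox A)(\varrho\ox A)\varrho^{13}(m\ox T_3(a\ox b))\\
&=T_3(h(a\ox_Rm)\ox b).
\end{align*}
By \eqref{eq:bactions}, $\epsilon h(a\ox_Rm)=\omega(\piR(a)\ble m)$. With the
notation of \eqref{eq:action},
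\begin{align*}
q\cdot h(a\ox_Rm)&=(\epsilon h\ox Q)\psi_{A\ox_RM}(q\ox(a\ox_Rm))\\
&=\sum(\omega(\piR(a')\ble-)\ox Q)\psi_M(q'\ox m)
=(\omega\ox Q)\psi_M(q\cdot a\ox m).
\end{align*}
The first equality is naturality, and the second is \eqref{eq:psimult}. The last
one uses the left $R$-linearity of $\psi_M$ and \eqref{eq:action}. As $\omega$
is arbitrary, (2) follows.

(3) Take $M=A$ and $m=b$ in (2), apply $\epsilon\ox Q$, and use
$(\epsilon\ox A)T_3(b\ox a)=ab$.
\end{proof}

\begin{proposition}\label{prop:range_comod}
An object $(Q,\vartheta)$ of $\CCom$ is in the range of $I_{(A)}$ if and only if
the right $A$-module $(Q,\cdot)$ is idempotent and non-degenerate. This is the
case whenever $\vartheta_A$ is bijective.
\end{proposition}

\begin{proof}
The condition is necessary by \eqref{eq:recover}. If it holds, then
$\psi_M=\varphi_{Q,M}$ by Lemma \ref{lem:psi}~(2). Right $R$-linearity of
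$\psi_A$ gives $(q\cdot a)r=q\cdot(ar)$, so $\wri$ is the given right action.
The map $\psi_A=\varphi_{Q,A}$ is left $R$-linear both for the given action and
for $\wle$. Hence $(rq-r\wle q)\cdot a=0$ for all $a$, and so $rq=r\wle q$.
Therefore $\widehat\varphi_{Q,M}=\vartheta_M$.

Suppose that $\vartheta_A$ is bijective. By \eqref{eq:action}, the action
$Q\ox A\to Q$ is the composite of the surjections $\pi_{Q,A}$, $\vartheta_A$ and
$\piR\ox_RQ$. So $Q$ is idempotent. If $q\cdot A=0$, then Lemma
\ref{lem:psi}~(1) and the injectivity of $\vartheta_A$ give $q\ox_Ra=0$ for all
$a$. Applying $Q\ox_R\bpiR$, which is defined by \eqref{eq:Rlinear}, we get
$qR=0$. Hence $q=0$.
\end{proof}

The corresponding statements for the weak centers are now immediate.

\begin{corollary}\label{cor:J}
An object of the right weak center of $\Mod$ is in the range of $J^{(A)}$ if and
only if it satisfies the condition of Proposition \ref{prop:range_mod}. An
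object of the left weak center of $\Com$ is in the range of $J_{(A)}$ if and
only if it satisfies the condition of Proposition \ref{prop:range_comod}. In
particular, the range of $J_{(A)}$ always contains the center of $\Com$.
\end{corollary}

\begin{proof}
Necessity is clear. If $(X,\sigma)$ is in the right weak center and satisfies
the first condition, then the module $X$ is also a full comodule, with the same
$R$-actions, and the maps $\widehat\varphi_{V,X}=\sigma_V$ are $A$-linear. So
$X$ is a Yetter-Drinfeld module. The second case is symmetric.
\end{proof}

All of these conditions are invariant under isomorphism. So each of the four
functors is an equivalence only if it is an isomorphism.

\section{Some consequences of an antipode}\label{sec:antipode}

We prepare the main theorem with three lemmata. The existence of local units is
known for weak multiplier Hopf algebras \cite[Proposition 2.21]{VDW2}; see also
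\cite{VDV}. We include a version of the usual short argument.

\begin{lemma}\label{lem:units}
If $A$ has an antipode $S$, then $S(A)\subseteq A$ and $A$ has local units.
\end{lemma}

\begin{proof}
By \eqref{eq:S} and anti-multiplicativity,
$S(a)\piR(c)b=[\mu(S\ox A)T_4(a\ox c)]b$ for all $a,b,c\in A$. So
$S(\tau(r)a)=S(a)r$ lies in $A$ for all $r\in R$. Since $LA=A$, this proves the
first claim.

We have $(x\ox1)T_1(c\ox a)=T_2(x\ox c)(1\ox a)\in A\ox Aa$ for all $x\in A$.
Cancelling $x$ in $A\ox(A/Aa)$ gives $T_1(c\ox a)\in A\ox Aa$. Then
$Ra\subseteq Aa$ by \eqref{eq:S}. But $a\in Ra$, because $RA=A$ and $R$ has
local units. So $a\in Aa$. If $ua_i=a_i$ for $i<n$ and
$u'(a_n-ua_n)=a_n-ua_n$, then $u+u'-u'u$ is a left unit for $a_1,\dots,a_n$.
Thus left units for finite subsets exist by induction. Right units are obtained
symmetrically, using $T_2$ and $L$.
\end{proof}

In the non-weak case, a non-zero right integral $\omega$ gives an element $c$
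with $(\omega\ox A)\Delta(c)=1$. The next lemma shows that a finite sum of such
slices can be found even if there are no integrals.

\begin{lemma}\label{lem:partition}
Assume that $A$ or $A^\op$ has an antipode. For every $r\in R$ there are
$c_1,\dots,c_n\in A$ and $\omega_1,\dots,\omega_n\in A^*$ such that, for all
$b\in A$,
$$
rb=\sum_i(\omega_i\ox A)T_1(c_i\ox b)\qquad\text{and}\qquad
br=\sum_i(\omega_i\ox A)T_3(c_i\ox b).
$$
\end{lemma}

\begin{proof}
The two formulae are equivalent by non-degeneracy, and they are interchanged on
passing to $A^\op$. So it is enough to prove the first one when $A$ has an
antipode $S$. We start with the identity
\begin{equation}\label{eq:untwist}
(1\ox x)T_1(y\ox b)=\sum(S(x')\ox1)T_1(y'\ox b),\quad
\text{where }\sum x'\ox y'=T_1(x\ox y).
\end{equation}
To see it, evaluate the coassociativity condition
$(A\ox T_1)(T_1\ox A)=(T_1\ox A)T_1^{13}(A\ox T_1)$ of the comodule $A$ on
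$x\ox y\ox b$, and apply $\mu(S\ox A)\ox A$. The left hand side becomes the sum
in \eqref{eq:untwist}. By \eqref{eq:S} and \eqref{eq:counit}, the right hand
side becomes $(1\ox x)E\,T_1(y\ox b)=(1\ox x)T_1(y\ox b)$.

Write $r=\piR(e)$ and $e=\sum_jS(u_j)v_j$. Choose a finite dimensional subspace
$U\subseteq A$ with $T_2(u_j\ox e)\in U\ox A$ for all $j$. Let $c_1,\dots,c_n$
span the finite dimensional space $C:=\sum_jS(U)v_j$. Let $D$ be the span of all
elements $(A\ox\omega)T_1(e\ox b)$, for $\omega\in A^*$ and $b\in A$; it may be
infinite dimensional. For $d\in D$, coassociativity \eqref{eq:axioms} gives
$T_2(u_j\ox d)\in U\ox A$. Hence by \eqref{eq:anticomult},
\begin{equation}\label{eq:inC}
T_1(S(d)\ox e)=\sum_j[(S\ox S)\,\tw\,T_2(u_j\ox d)](1\ox v_j)\in A\ox C .
\end{equation}

We claim that for $\beta\in A^*$ and $b\in A$,
\begin{equation}\label{eq:claim}
(A\ox\beta)T_1(c_i\ox b)=0\ \text{ for all }i\qquad\Longrightarrow\qquad
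\beta(rb)=0 .
\end{equation}
Indeed, the hypothesis together with \eqref{eq:untwist} and \eqref{eq:inC}
yields
$$
(A\ox\beta)[(1\ox S(d))T_1(e\ox b)]=0\qquad\text{for all }d\in D.
$$
Write $T_1(e\ox b)=\sum_jd_j\ox z_j$ with linearly independent $d_j\in D$. Then
$\beta(S(d)z_j)=0$ for all $d\in D$ and all $j$. By \eqref{eq:S},
$\beta(rb)=\sum_j\beta(S(d_j)z_j)=0$.

Now consider the set $\Gamma\subseteq A^n\oplus k$ of all elements
$$
\big((A\ox\beta)T_1(c_1\ox b),\dots,(A\ox\beta)T_1(c_n\ox b),\ \beta(rb)\big),
\qquad\beta\in A^*,\ b\in A.
$$
It is a subspace: the sum of the elements given by $(\beta,b)$ and
$(\beta',b')$ is the element given by $(\beta(-\,b)+\beta'(-\,b'),u)$, where $u$
is a left unit for $b$ and $b'$. By \eqref{eq:claim}, $\Gamma$ is the graph of a
linear functional on a subspace of $A^n$. Extend it to a functional
$(\omega_1,\dots,\omega_n)$ on $A^n$. Then every $\beta\in A^*$ takes the same
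value on both sides of the first formula of the lemma.
\end{proof}

The third lemma produces morphisms into the monoidal unit. It holds without an
antipode, but the antipode will supply the functionals to which we apply it.

\begin{lemma}\label{lem:functional}
Let $Z\in\Mod$, and let $t\in Z^*$ satisfy $t(z\cdot c)=t(z\wri\bpiR(c))$ for
all $z\in Z$ and $c\in A$. Then $h(z\wri r):=t(z\wri r_1)r_2$ defines an
$A$-module map $h:Z\to R$ with $\varepsilon h=t$.
\end{lemma}

\begin{proof}
The map $h$ is $(t\ox R)\iota_{Z,R}$, composed with $Z\cong Z\ox_RR$. So it is
well defined and right $R$-linear, and $\varepsilon h=t$. By \eqref{eq:counit}
and \eqref{eq:Rlinear}, $\varepsilon(s\cdot c)=\epsilon(sc)=
\varepsilon(s\bpiR(c))$ for $s\in R$. Therefore
$$
\varepsilon(h(z)\cdot c)=\varepsilon h(z\wri\bpiR(c))=t(z\cdot c)
=\varepsilon h(z\cdot c).
$$
Replacing $c$ by $cr$ gives
$\varepsilon((h(z)\cdot c)r)=\varepsilon(h(z\cdot c)r)$ for all $r\in R$. The
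form $\varepsilon(rs)$ is non-degenerate, so $h(z)\cdot c=h(z\cdot c)$.
\end{proof}

If $S$ exists, then the map $\nu(x\ox y):=xS(y)$ on $A\ox A$ satisfies
\begin{equation}\label{eq:nu}
\nu(xr\ox y)=\nu(x\ox y\tau(r)),\qquad
\nu((x\ox y)\Delta(c))=\nu(x\ox y\bpiR(c)).
\end{equation}
The first equality holds because $S(y\tau(r))=rS(y)$. Both sides of the second
are equal to $x\piL(c)S(y)$, by \eqref{eq:S} and $\overline\tau\,\bpiR=\piL$. If
$S'$ exists, then \eqref{eq:nu} holds for $\nu(x\ox y):=yS'(x)$, by
$S'(xr)=\tau(r)S'(x)$ and \eqref{eq:S'}.

\section{Yetter-Drinfeld modules and the centers}\label{sec:center}

We now verify the conditions of Section \ref{sec:range} in the presence of an
antipode, beginning with half-braidings on modules. Put $\kappa:=S$ if $A$ has
an antipode. If only $A^\op$ has one, let $\kappa$ be the identity map of $A$.

\begin{lemma}\label{lem:kernel}
Assume that $A$ or $A^\op$ has an antipode, and let $(P,\sigma)$ be an object of
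$\CMod$. If $y$ lies in the range of $\iota_{A,P}$ and $\phi_A(y)=0$, then
$(\kappa\ox P)(y)=0$.
\end{lemma}

\begin{proof}
Write $y=\iota_{A,P}(\overline y)$; then $\sigma_A(\overline y)=0$. Let $\nu$ be
the map in \eqref{eq:nu}, formed with $S$ if it exists and with $S'$ otherwise.
For $\omega\in A^*$, \eqref{eq:nu} and Lemma \ref{lem:functional} give a module
map $h:A\ox_RA\to R$ with $\varepsilon h\pi_{A,A}=\omega\nu$. For every
$x\in A$,
$$
\sigma_R(h\ox_RP)(x\ox_R\overline y)
=(P\ox_Rh)(\sigma_A\ox_RA)(x\ox_R\sigma_A(\overline y))=0 .
$$
Since $\sigma_R$ is bijective, $(h_x\ox_RP)(\overline y)=0$ for the right
$R$-linear map $h_x:=h(x\ox_R-)$. By naturality of $\iota$, also
$(h_x\ox P)(y)=0$. Apply $\varepsilon\ox P$ and let $\omega$ vary, to get
$(\nu(x\ox-)\ox P)(y)=0$. In the first case this says
$(x\ox1)(S\ox P)(y)=0$, and we cancel $x$. In the second case it says
$y(S'(x)\ox1)=0$ for all $x$, and then $y=0$ because $S'(A)A=A$.
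\end{proof}

\begin{proposition}\label{prop:mod}
If $A$ or $A^\op$ has an antipode, then every object $(P,\sigma)$ of $\CMod$ is
in the range of $I^{(A)}$.
\end{proposition}

\begin{proof}
Fix $p\in P$ and $b\in A$, and consider
$$
\chi:A\to P\ox A,\qquad x\mapsto\varrho(p\ox x)(1\ox b).
$$
It is left $A$-linear, so its kernel $N$ is a left ideal. Choose $r=\piR(e)$
with $rp=p$. Then $\chi(xr)=\chi(x)$ by Lemma \ref{lem:rho}~(2). We will find
$g\in A$ such that
\begin{equation}\label{eq:goal}
xr-xg\in N\qquad\text{for all }x\in A.
\end{equation}
Then $\chi(x)=(1\ox x)\chi(g)$, so that $z=\chi(g)$ solves \eqref{eq:twosided}
and Proposition \ref{prop:range_mod} applies.

First we show that for each finite subset $C\subseteq A$ there is $f\in A$ with
\begin{equation}\label{eq:step}
(\kappa\ox A)T_3(c\ox(a-af))\in A\ox N\qquad\text{for all }c\in C,\ a\in A.
\end{equation}
Put $z_c:=(P\ox T_1)(\varrho(p\ox c)\ox b)\in P\ox A\ox A$. Evaluate
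\eqref{eq:coass} on $p\ox c\ox a$, and multiply the last factor by $b$ on the
right. This gives
$$
(\phi_A\ox A)(A\ox\chi)T_3(c\ox a)=(1\ox1\ox a)z_c .
$$
By Lemma \ref{lem:units}, there is $f\in A$ with $(1\ox1\ox f)z_c=z_c$ for all
$c\in C$. Then $\phi_A\ox A$ annihilates $y:=(A\ox\chi)T_3(c\ox(a-af))$. The
values of $T_3$ lie in $(A\ox A)E$, which is the range of $\iota_{A,A}$.
Moreover, $\chi$ intertwines the action $\wle$ on $A$ with the left $R$-action
on the factor $P$. By naturality of $\iota$, it follows that $y$ lies in the
range of $\iota_{A,P}\ox A$. So $(\kappa\ox P\ox A)(y)=0$ by Lemma
\ref{lem:kernel}, which is \eqref{eq:step}.

Suppose that only $A^\op$ has an antipode, so that $\kappa$ is the identity.
Take $C=\{c_1,\dots,c_n\}$ from Lemma \ref{lem:partition}. Apply
$\omega_i\ox A$ to \eqref{eq:step} with $c=c_i$, and sum over $i$. We obtain
$(a-af)r\in N$ for all $a$. So \eqref{eq:goal} holds with $g=fr$.

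Suppose now that $A$ has an antipode. Take $C=\{e\}$ and put
$$
g:=\mu(S\ox A)T_3(e\ox f).
$$
Given $x\in A$, write $x=\sum_jx_jS(y_j)$ and set
$w:=\sum_j(x_j\ox1)(S\ox A)T_4(y_j\ox e)\in A\ox A$. For all $a\in A$,
$$
(1\ox a)w=(x\ox1)(S\ox A)T_3(e\ox a),\qquad
w(1\ox a)=(x\ox1)(S\ox A)T_1(e\ox a).
$$
The first equality gives $\mu((1\ox f)w)=xg$. The second, with \eqref{eq:S},
gives $\mu(w)=xr$. The first equality and \eqref{eq:step} also show that
$(1\ox a)(w-(1\ox f)w)\in A\ox N$ for all $a$. Choosing a suitable left unit for
$a$, we get $w-(1\ox f)w\in A\ox N$. Since $N$ is a left ideal, applying $\mu$
yields \eqref{eq:goal}.
\end{proof}

For half-braidings on comodules, we combine Lemma \ref{lem:partition} with a
device familiar from Tannaka duality: a natural transformation respects all
linear relations between matrix coefficients. The next lemma justifies it in our
setting.

\begin{lemma}\label{lem:sub}
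For $M\in\Com$ and $\omega\in M^*$, the subspace
$$
K:=\{m\in M\ |\ (\omega\ox A)\lambda(m\ox a)=0\text{ for all }a\in A\}
$$
is a full comodule by restriction of $\lambda$ and $\varrho$, and $\omega(K)=0$.
\end{lemma}

\begin{proof}
Let $m\in K$ and $a,b\in A$. By \eqref{eq:E}, $E(a\ox b)$ is a sum of terms
$T_1(c\ox d)(d'\ox1)$. Use the versions of \eqref{eq:norm} and \eqref{eq:coass}
for $\lambda$, and the right $A$-linearity of $\lambda$. They give
$$
(\omega\ox A\ox A)(\lambda\ox A)\lambda^{13}(m\ox a\ox b)
=\sum[(\omega\ox T_1)(\lambda(m\ox c)\ox d)](d'\ox1)=0 .
$$
Write $\lambda(m\ox b)=\sum_jm_j\ox b_j$ with linearly independent $b_j$. The
displayed equality says that all $m_j$ lie in $K$. So $\lambda$ preserves
$K\ox A$. By \eqref{eq:compat}, $K$ has the same description in terms of
$\varrho$, so $\varrho$ preserves $K\ox A$ by symmetry. Finally, by
\eqref{eq:bactions} and firmness, each $m\in K$ equals
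$(M\ox\epsilon)\lambda(m\ox a)$ for some $a\in A$. Hence $K$ is full and
$\omega(m)=0$.
\end{proof}

\begin{proposition}\label{prop:comod}
If $A$ or $A^\op$ has an antipode, then every object $(Q,\vartheta)$ of $\CCom$
is in the range of $I_{(A)}$.
\end{proposition}

\begin{proof}
Let $q\in Q$. Choose $r\in R$ with $qr=q$, and take $c_i$ and $\omega_i$ as in
Lemma \ref{lem:partition}. On the full comodule $M:=R\oplus A^n$ consider
$$
m:=(r,c_1,\dots,c_n)\in M,\qquad
\omega:=(\varepsilon,-\omega_1,\dots,-\omega_n)\in M^*.
$$
By \eqref{eq:counit}, for all $b\in A$,
$$
(\omega\ox A)\lambda(m\ox b)=rb-\sum_i(\omega_i\ox A)T_1(c_i\ox b)=0 .
$$
So $m$ belongs to the comodule $K$ of Lemma \ref{lem:sub}. By naturality,
$\psi_M(q\ox m)\in K\ox Q$, and hence $(\omega\ox Q)\psi_M(q\ox m)=0$.
Naturality with respect to the inclusions of the summands of $M$ turns this into
$$
(\varepsilon\ox Q)\psi_R(q\ox r)=\sum_i(\omega_i\ox Q)\psi_A(q\ox c_i).
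$$
The left hand side is $qr=q$, because $\vartheta_R$ is the canonical
isomorphism. The right hand side lies in $q\cdot A$ by Lemma \ref{lem:psi}~(1).
Thus $q\in q\cdot A$ for every $q$. So $(Q,\cdot)$ is idempotent and
non-degenerate, and Proposition \ref{prop:range_comod} applies.
\end{proof}

The four functors are fully faithful and injective on objects. So Propositions
\ref{prop:mod} and \ref{prop:comod}, with Corollary \ref{cor:J}, prove our main
result.

\begin{theorem}\label{thm:main}
Let $A$ be a regular weak multiplier bialgebra with left and right full
comultiplication, such that $A$ or $A^\op$ has an antipode. Then the following
are strict monoidal isomorphisms of categories.
\begin{itemize}
\item[(1)] $I^{(A)}:\Com\to\CMod$ and $I_{(A)}:\Mod\to\CCom$.
\item[(2)] $J^{(A)}$, from $\YD$ to the right weak center of $\Mod$.
\item[(3)] $J_{(A)}$, from $\YD$ to the left weak center of $\Com$.
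\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:center}
Let $A$ be a regular weak multiplier Hopf algebra. Then both weak centers of
$\Mod$, and the left weak center of $\Com$, coincide with the respective
centers. The category $\YD$, braided by $\widehat\varphi$, is isomorphic as a
braided monoidal category to the center of $\Mod$ and to the center of $\Com$.
\end{corollary}

\begin{proof}
All $\widehat\varphi_{V,M}$ are invertible. So by Theorem \ref{thm:main}, every
half-braiding in the right weak center of $\Mod$ or in the left weak center of
$\Com$ is invertible. In either center, the braiding between the images of
$X,Y\in\YD$ is $\widehat\varphi_{X,Y}$.

The monoidal product of $V,W\in\Mod$ is identified by $\iota_{V,W}$ with the
submodule $(V\ox W)\cdot E$ of $V\ox W$, compatibly with the associativity
constraints. So the flip map makes $\mathsf M_{(A^\cop)}$ monoidally equivalent
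to the reverse of $\Mod$. The claim on the left weak center of $\Mod$ is
therefore the claim on the right weak center for $A^\cop$.
\end{proof}

\section{Duals of Yetter-Drinfeld modules}\label{sec:dual}

In this section $A$ is a regular weak multiplier Hopf algebra. By a {\em left
dual} of an object $V$ we mean an object $Y$ with morphisms $\ev:Y\ox_RV\to R$
and $\coev:R\to V\ox_RY$ obeying the triangular identities. Right duals are left
duals in the reverse category. Corollary \ref{cor:center} will reduce the
existence of duals in $\YD$ to their existence in $\Mod$. The construction of
the latter adapts the finite dimensional one of \cite[Theorem 4.4]{Bo:YD}.

\begin{proposition}\label{prop:dual}
An object $V$ of $\Mod$ has a left dual if and only if $r\wle V$ is finite
dimensional for all $r\in R$.
\end{proposition}

\begin{proof}
Let $Y$ be a left dual and write $\coev(r)=\sum_iv_i\ox_R\xi_i$. A triangular
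identity gives $r\wle V\subseteq\sum_iv_i\wri R$. Each $v_i\wri R$ is finite
dimensional, because $v_i=v_i\wri s$ for some $s\in R$ and $sR$ is finite
dimensional.

Conversely, assume that $V\cdot l$ is finite dimensional for all $l\in L$. Let
$Y$ consist of those $\xi\in V^*$ for which $\xi=\xi((-)\cdot l)$ for some
$l\in L$. Since $L$ has local units and $LA=A$, this is a subspace, and it is a
right $A$-module by
$$
(\xi\cdot a)(v):=\xi(v\cdot S^{-1}(a)).
$$
Given $\xi$ and $l$ as above, Lemma \ref{lem:units} provides $u\in A$ fixing
each element of $V\cdot l$. Then $\xi=\xi\cdot S(lu)$. Hence $Y\in\Mod$.

Consider the pairing $\xi\ox v\mapsto\xi(v)$. It takes
$\xi\cdot x\ox v\cdot y$ to $\xi(v\cdot\nu(x\ox y))$, where
$\nu(x\ox y)=yS^{-1}(x)$. By \eqref{eq:nu}, it induces a functional on
$Y\ox_RV$ to which Lemma \ref{lem:functional} applies. We get a module map
$$
\ev:Y\ox_RV\to R,\qquad \xi\ox_R(v\wri s)\mapsto\xi(v\wri s_1)s_2,
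$$
with $\varepsilon\,\ev(\xi\ox_Rv)=\xi(v)$.

Regard $v\ox\xi\in V\ox Y$ as the operator $x\mapsto\xi(x)v$ on $V$, and write
$[w]$ for the operator by which $w\in\M(A)$ acts on $V$. For $l\in L$, the
operator $[l]$ has finite rank and $l=l'l$ for some $l'\in L$. So
$[l]\in V\ox Y$, and $[l]\cdot(a\ox b)=[S^{-1}(b)la]$ for $a,b\in A$. Take
$l=\tau(r)=\bpiL(b)$, where $r=\piR(b)$. By \eqref{eq:L} and \eqref{eq:S'}, for
all $c,d\in A$,
$$
([l]\cdot\Delta(c))\cdot(d\ox1)=[\mu^\op(A\ox S^{-1})T_4(d\ox lc)]
=[\bpiL(bc)d]=[\tau(r\cdot c)]\cdot(d\ox1).
$$
Cancelling $d$, we see that $\coev(r):=\pi_{V,Y}[\tau(r)]$ is a module map.

Write $[\tau(r)]=\sum_iv_i\ox\xi_i$. For $x\in V$ and $s\in R$,
$$
\sum_iv_i\wri\ev(\xi_i\ox_R(x\wri s))=\sum_i\xi_i(x\wri s_1)\,v_i\wri s_2
=(r\wle x)\wri s_1s_2=r\wle(x\wri s).
$$
This is the triangular identity on $V$. It implies that
$g:=(\ev\ox_RY)(Y\ox_R\coev)$ satisfies $\ev(g\ox_RV)=\ev$. Applying
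$\varepsilon$ gives $g(\xi)(v)=\xi(v)$, which is the triangular identity on $Y$.
\end{proof}

\begin{theorem}\label{thm:dual}
For a Yetter-Drinfeld module $X$ over a regular weak multiplier Hopf algebra
$A$, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ has a left dual in $\YD$.
\item[(b)] $X$ has a right dual in $\YD$.
\item[(c)] $r\wle X$ is finite dimensional for all $r\in R$.
\item[(d)] $X\wri r$ is finite dimensional for all $r\in R$.
\end{itemize}
\end{theorem}

\begin{proof}
We identify $\YD$ with the center of $\Mod$. It is braided, so
(a)$\Leftrightarrow$(b). Proposition \ref{prop:dual} gives (a)$\Rightarrow$(c).

(c)$\Rightarrow$(a). Let $\sigma=\widehat\varphi_{-,X}$, and let $Y$ be a left
dual of $X$ in $\Mod$. Form the mates
$$
\gamma_V:=(\ev\ox_RV\ox_RY)(Y\ox_R\sigma_V\ox_RY)(Y\ox_RV\ox_R\coev):
Y\ox_RV\to V\ox_RY .
$$
By the triangular identities, $(Y,\gamma)$ is an object of the left weak center
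of $\Mod$, and
\begin{align*}
(V\ox_R\ev)(\gamma_V\ox_RX)&=(\ev\ox_RV)(Y\ox_R\sigma_V),\\
(X\ox_R\gamma_V)(\coev\ox_RV)&=(\sigma_V\ox_RY)(V\ox_R\coev).
\end{align*}
By Corollary \ref{cor:center}, $\gamma$ is invertible. So $(Y,\gamma^{-1})$ is
an object of the center, and the two displayed equalities say that $\ev$ and
$\coev$ are morphisms in the center.

Finally, the center of $\mathsf M_{(A^\cop)}$ is the reverse of that of $\Mod$,
and passing to $A^\cop$ interchanges $L$ and $R$. So (b)$\Leftrightarrow$(d) is
(a)$\Leftrightarrow$(c) for $A^\cop$.
\end{proof}

\begin{example}
Let $A$ be spanned by the arrows of a connected groupoid with infinitely many
objects. Then $R$ is spanned by the identity arrows $1_i$. For $X\in\Mod$, the
summands of $X=\bigoplus_iX\cdot1_i$ are mutually isomorphic. So the only finite
dimensional Yetter-Drinfeld module is zero. By Theorem \ref{thm:dual}, a
Yetter-Drinfeld module has a dual precisely when one summand $X\cdot1_i$ is
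finite dimensional.
\end{example}

\section{Examples without an antipode}\label{sec:examples}

It remains to see that Theorem \ref{thm:main} does not extend to all regular
weak multiplier bialgebras. In both examples below, $\Delta$ maps into $A\ox A$,
and $(A,\Delta,\epsilon)$ is a coalgebra with multiplicative $\Delta$ and
$\epsilon$. Furthermore, $A$ has local units and $\Delta(A)$ contains local
units for $A\ox A$. Such data satisfy the axioms of
\cite[Definitions 2.1 and 2.3]{BGL} with $E=1$. The comultiplication is then
left and right full, and $R=k$.

\begin{example}\label{ex:mod}
Let $H=k[d_1,d_2,\dots]$ be the graded bialgebra in which $d_j$ is primitive of
degree $j$. Consider the algebra of finite lower triangular matrices
$$
A:=\bigoplus_{m\geq n\geq0}H_{m-n}\,e_{mn},
$$
where $e_{mn}$ are the matrix units. Let $\epsilon$ take a matrix to its
$(0,0)$ entry. For $h\in H_{m-n}$ put
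$$
\Delta(he_{mn}):=\sum_{n'+n''=n}\ \sum h'e_{n'+|h'|,\,n'}\ox
h''e_{n''+|h''|,\,n''},
$$
where $n',n''\geq0$, and $\sum h'\ox h''$ is the comultiplication of $h$ written
with homogeneous factors of degrees $|h'|,|h''|$. Coassociativity, counitality
and multiplicativity are inherited from $H$. The elements
$u_N=\sum_{m\leq N}e_{mm}$ are local units for $A$, and the $\Delta(u_N)$ are
local units for $A\ox A$.

An object of $\Mod$ is a graded space $V=\bigoplus_{m\geq0}V_m$, where
$V_m=V\cdot e_{mm}$, with commuting operators $v\mapsto vd_j$ lowering the degree
by $j$. On a tensor product the degrees add, and the $d_j$ act by the Leibniz
rule. Let $X$ have a basis $x_0,x_1,\dots$, with $x_j$ of degree $j$, and let
all $d_j$ act on $X$ by zero. Define $\sigma_V:V\ox X\to X\ox V$ by
$$
\sigma_V(v\ox x_0)=x_0\ox v+\sum_{j\geq1}x_j\ox vd_j,\qquad
\sigma_V(v\ox x_j)=x_j\ox v\quad(j\geq1).
$$
The sum is finite for degree reasons. The map $\sigma_V$ is natural and
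bijective. It preserves degrees and commutes with all $d_j$, so it is
$A$-linear. The Leibniz rule gives
$\sigma_{V\ox W}=(\sigma_V\ox W)(V\ox\sigma_W)$, and $\sigma_k$ is the identity.
Thus $(X,\sigma)$ is an object of the center of $\Mod$. However,
$$
\varrho(x_0\ox e_{nn})(1\ox e_{00})=x_n\ox d_ne_{n0}\neq0
\qquad\text{for all }n\geq1,
$$
whereas for any $z\in X\ox A$ we have $(1\ox e_{nn})z=0$ for large $n$. So
\eqref{eq:twosided} has no solution.
\end{example}

By Corollary \ref{cor:J}, a counterexample on the comodule side must have a
non-invertible half-braiding.

\begin{example}\label{ex:comod}
Let $A$ have a basis $g_\alpha$ indexed by the countable ordinals, with
$$
g_\alpha g_\beta=g_{\min(\alpha,\beta)},\qquad
\Delta(g_\alpha)=g_\alpha\ox g_\alpha,\qquad\epsilon(g_\alpha)=1 .
$$
The $g_\alpha$ are local units for $A$, and the $\Delta(g_\alpha)$ are local
units for $A\ox A$. Adjoining a unit gives the bialgebra $B=A\oplus k1$ of the
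monoid $G=\{g_\alpha\}\cup\{1\}$.

Let $m\in M\in\Com$ and put $z_\beta:=\varrho(m\ox g_\beta)$. Left
$A$-linearity gives $z_\alpha=(1\ox g_\alpha)z_\beta$ for $\alpha\leq\beta$. So
$z_\beta$ involves only basis elements $g_\gamma$ with $\gamma\leq\beta$, and
the coefficient $m_\gamma\in M$ of $g_\gamma$ in $z_\beta$ is the same for all
$\beta>\gamma$. Below any $\beta$ there are only finitely many $\gamma$ with
$m_\gamma\neq0$. Every countable set of countable ordinals is bounded, so there
are only finitely many such $\gamma$ altogether. Since
$(M\ox\epsilon)z_\beta=m$ by \eqref{eq:bactions}, the element
$$
\rho(m):=\sum_\gamma m_\gamma\ox g_\gamma+\Big(m-\sum_\gamma m_\gamma\Big)\ox1
\ \in M\ox B
$$
satisfies $\varrho(m\ox a)=(1\ox a)\rho(m)$ for all $a\in A$.

Multiplication by $g_\beta$ is injective on any given finite dimensional
subspace of $B$ when $\beta$ is large. So the last equality determines
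$\rho(m)$, and \eqref{eq:coass} implies that $\rho$ is coassociative. It is
counital by construction. Thus $M$ is graded by $G$. The morphisms in $\Com$ are
the homogeneous maps, and degrees multiply on tensor products by
\eqref{eq:tensor}.

Let $\vartheta_M:M\to M$ be the projection onto the component of degree $1$. It
is a natural comodule map, and $\vartheta_k$ is the identity. A product in $G$
equals $1$ only if both factors do, so
$\vartheta_{M\ox N}=\vartheta_M\ox\vartheta_N$. Hence $(k,\vartheta)$ is an
object of the left weak center of $\Com$. But $\vartheta_A=0$, since
$\rho(g_\alpha)=g_\alpha\ox g_\alpha$. So the induced action of $A$ on $k$ is
zero, and the condition of Proposition \ref{prop:range_comod} fails.
\end{example}

Combining these examples with Section \ref{sec:range}, we obtain the following.

\begin{theorem}\label{thm:sharp}
Over any field, there are regular weak multiplier bialgebras $A$ with left and
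right full comultiplication, with local units and with $E=1$, of each of the
following kinds.
\begin{itemize}
\item[(1)] Neither $I^{(A)}$ nor $J^{(A)}$ is an equivalence, and the range of
$J^{(A)}$ does not even contain the center of $\Mod$.
\item[(2)] $A$ is commutative and cocommutative, and neither $I_{(A)}$ nor
$J_{(A)}$ is an equivalence.
\end{itemize}
\end{theorem}

\end{document}
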